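# A short proof of the Choi–Kwon theorem for the pressureless Euler/isentropic Navier–Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Kwon proved global existence, uniqueness and exponential velocity alignment for small classical solutions of the pressureless Euler/isentropic Navier–Stokes system on the torus. We give a short, self-contained proof of their full theorem. One energy computation is used at two Sobolev indices. At the top index it bounds the Galerkin approximations for all time. At index zero it gives the alignment estimate, with a rate independent of the data.

## 1. Introduction

### The theorem

Let $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, and write $\bar f=\int f$ for the spatial mean. Fix $\gamma>1$, $\mu>0$ and $2\mu+\lambda>0$. Put $L=-\mu\Delta-(\mu+\lambda)\nabla\operatorname{div}$. With $q=1+n$, the system is

$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,&&(\rho u)_t+\operatorname{div}(\rho u\otimes u)=\rho(v-u),\\
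&q_t+\operatorname{div}(qv)=0,&&(qv)_t+\operatorname{div}(qv\otimes v)+\nabla q^\gamma+Lv=\rho(u-v).
\end{aligned}\tag{1}
$$

We measure $U=(\rho,u,n,v)$ in
$$X^s=H^s\times H^{s+2}\times H^{s+1}\times H^{s+1},$$
with the sum of the four norms. As in [1], $U\in\mathcal I_s(T)$ means
$$
U\in C([0,T];X^s),\quad(\rho,u,n)\in C^1([0,T];H^{s-1}\times H^{s+1}\times H^s),\quad v\in L^2(0,T;H^{s+2}).
$$
We write $U\in\mathcal I_s(\infty)$ if this holds for every finite $T$.

The particle mass $M=\int\rho$ is conserved. Set $m_c=M^{-1}\int\rho u$, $j_c=\int qv$, and
$$
\mathcal L=\int\rho|u-m_c|^2+\int q|v-j_c|^2+|m_c-j_c|^2+\int n^2 .
$$

**Theorem.** *Let $s>5/2$ be real. There are $\varepsilon_1,\kappa,C>0$, depending only on $s,\gamma,\mu,\lambda$, with the following property. Suppose that*
$$\min\rho_0>0,\qquad \bar n_0=0,\qquad \varepsilon:=\|U_0\|_{X^s}\le\varepsilon_1 .$$
*Then (1) has a classical solution $U\in\mathcal I_s(\infty)$ with $U(0)=U_0$, and it is unique in each $\mathcal I_s(T)$. For all $t\ge0$ it satisfies $\rho>0$, $q\ge\frac12$, and*

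$$
\|U\|_{X^s}\le C\varepsilon,\qquad
\|n\|_{H^{s+1}}+\|v-\bar v\|_{H^{s+1}}+\|u-\bar v\|_{H^{s+2}}\le C\varepsilon e^{-\kappa t},\tag{2}
$$

$$
\mathcal L(t)\le \frac CM\,\mathcal L(0)\,e^{-2\kappa t}.\tag{3}
$$

This contains [1, Theorem 1.1]. The normalization $\bar n_0=0$ is a standing assumption there, and the hypothesis $1+n_0>0$ follows from smallness. The factor $1/M$ is no loss: the proof of [1, Proposition 3.1] gives a prefactor of at least $1/M$ and a rate of at most $M$.

### Previous work

The theorem is due to Choi and Kwon [1]. Their 58-page paper contains the only direct proof of this statement that I know.

On $\mathbb R^3$, Guo, Wu and Zhang [2] proved global existence and algebraic decay near a positive constant particle density. Li, Shou and Zhang [3] treat small particle densities on $\mathbb R^d$ in critical Besov spaces, following Sobolev-space work of Li, Tang and Zhang described there.

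For an incompressible fluid on $\mathbb R^3$, Danchin [4] gave an elementary energy proof that allows large, rough particle densities. For an incompressible non-Newtonian fluid on $\mathbb T^3$, Jung and Kim [5] follow the scheme of [1]: local theory, low-order decay, higher-order estimates and interpolation.

Baradat, Ertzbischoff and Han-Kwan [6, §4.5.2] study a multiphase extension of (1) within a general theory of Vlasov equations. I have not compared their argument with this one in detail, and I claim no priority for the estimates (2).

### What is new

The contribution is the proof. We measure both velocities from the unweighted mean $\bar v$ and treat the drag on the fluid as a perturbation. The linear part is then triangular: a viscous acoustic system drives a damped equation for $u-\bar v$. Its dissipation is uniform as $\rho\to0$. At the top Sobolev index the estimate does not even use the sign of $\rho$, so it survives Fourier truncation. This changes the argument as follows.

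| In [1] | Here |
|---|---|
| Linear solvability, iteration, local existence and continuation | A finite-dimensional ODE and compactness |
| Physical energy with a nonlinear Bogovskii correction | Proposition 2 at $r=0$ |
| Separate estimates at orders zero and one, then induction on the order | The same computation at $r=s+1$ |
| A time-dependent lower bound on $\rho$, and interpolation, to make $\nabla u$ decay | Not needed |

We use no existence or regularity theorem for a partial differential equation. Compared with [1], the proof also gives decay in the top norms and a rate independent of $M$.

The individual devices are classical. The cross term in the energy goes back to Matsumura–Nishida [7] and Shizuta–Kawashima [8]. At index zero it is the linearization of the Bogovskii correction in [1]. Viewing the drag as damping for $u$, and bounding $\rho$ through the integrable decay of $\nabla u$, are ideas from [1]. Lemma 1 is an elementary estimate of Kato–Ponce type [9]. Deducing time continuity from continuity of the norm is standard; see [10, Chapter 3].

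## 2. Sobolev tools

For $k\in2\pi\mathbb Z^3$ let $\langle k\rangle=\max(1,|k|)$. For real scalar or vector functions put
$$
(f,h)_r=\sum_k\langle k\rangle^{2r}\hat f(k)\cdot\hat h(-k),\qquad \|f\|_r^2=(f,f)_r .
$$
Then
$$
|(f,h)_r|\le\|f\|_{r-1}\|h\|_{r+1},\qquad|\bar f|\le\|f\|_r,\qquad\|\nabla f\|_{r-1}=\|f-\bar f\|_r .
$$
The symbol of $L$ has eigenvalues $\mu|k|^2$ and $(2\mu+\lambda)|k|^2$. Hence
$$(Lf,f)_r\ge\nu\|\nabla f\|_r^2,\qquad \nu=\min(\mu,2\mu+\lambda).$$

For $r>3/2$, the space $H^r$ is an algebra and $\sum|\hat f(k)|\le C\|f\|_r$. In particular $H^s\subset C^1$, and

$$
\|af\|_r\le C\|a\|_s\|f\|_r\qquad\text{for }r\in\{-1,0,1,s\}.\tag{4}
$$

The case $r=1$ is the Leibniz rule, and $r=-1$ follows by duality. For fixed real $p$ and small $\|n\|_s$, the binomial series in the algebra $H^s$ gives

$$
\|(1+n)^p-1\|_s\le C\|n\|_s.\tag{5}
$$

**Lemma 1.** *Let $r>5/2$ and $R\ge1$. Let $A_R$ be the Fourier multiplier with symbol $a(k)=\min(\langle k\rangle^r,R)$. For a vector field $b\in H^r$ and $f\in H^r$,*
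$$
\big|(A_R(b\cdot\nabla f),A_Rf)_0\big|\le C_r\|\nabla b\|_{r-1}\|f\|_r^2 .
$$
*If $f$ is a trigonometric polynomial, the same bound holds for $|(b\cdot\nabla f,f)_r|$.*

*Proof.* By the mean value theorem,
$$
|a(k)-a(l)|\le|\langle k\rangle^r-\langle l\rangle^r|\le C|k-l|\big(\langle k-l\rangle^{r-1}+\langle l\rangle^{r-1}\big).
$$
So the $k$-th Fourier coefficient of $A_R(b\cdot\nabla f)-b\cdot\nabla A_Rf$ has modulus at most
$$
C\sum_l\big(\langle k-l\rangle^{r-1}+\langle l\rangle^{r-1}\big)\,|\widehat{\nabla b}(k-l)|\,|\widehat{\nabla f}(l)| .
$$
Since $r-1>3/2$, Young's inequality $\ell^1*\ell^2\subset\ell^2$ bounds the $L^2$ norm of this commutator by $C\|\nabla b\|_{r-1}\|f\|_r$. The remaining term is
$$(b\cdot\nabla A_Rf,A_Rf)_0=-\tfrac12\int|A_Rf|^2\operatorname{div}b,$$
which also obeys the stated bound. For the last assertion, take $R$ large. ∎

## 3. The energy estimate

Let $P$ be either the identity or the Fourier projection $P_N$ onto $|k|\le N$. Consider

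$$
\begin{aligned}
&\rho_t+P\operatorname{div}(\rho u)=0,&&u_t+P(u\cdot\nabla u)=v-u,\\
&n_t+\operatorname{div}v=Ph,&&v_t+Lv+\gamma\nabla n=Pg,
\end{aligned}\tag{6}
$$

where
$$
h=-\operatorname{div}(nv),\qquad
g=-v\cdot\nabla v+(1-q^{-1})Lv+\gamma(1-q^{\gamma-2})\nabla n+q^{-1}\rho(u-v).
$$
When $P=I$ and $\rho,q>0$, this is equivalent to (1). For either choice of $P$, the mean $\bar n$ is conserved and $\bar v'=\bar g$. Put
$$w=v-\bar v,\qquad z=u-\bar v .$$

We treat two cases together.

* **Case (i).** Here $P=P_N$ and $U=P_NU$. Set $r=s+1$ and $K=\|z\|_{s+2}^2$.
* **Case (ii).** Here $P=I$, $U\in\mathcal I_s(T)$ and $\rho\ge0$. Set $r=0$ and $K=\int\rho|z|^2$.

In both cases define
$$
G=\|n\|_r^2+\|w\|_r^2+K,\qquad D=\|n\|_r^2+\|w\|_{r+1}^2 .
$$

**Proposition 2.** *There are $\delta,\kappa,C>0$, depending only on $s,\gamma,\mu,\lambda$, such that the following holds in both cases. If $U$ solves (6) on $[0,T]$ with $\bar n=0$ and $\|U\|_{X^s}\le\delta$, then*
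$$
G(t)\le CG(0)e^{-2\kappa t}\quad(0\le t\le T),\qquad\int_0^TD\,dt\le CG(0).
$$

*Proof.* Take $\delta\le1$ so small that $|n|\le\frac12$, $|\rho|\le1$, and (5) applies with $p=-1$ and $p=\gamma-2$. The constants below do not depend on $\delta$, $N$ or $T$. In both cases $U$ is $C^1$ in $(t,x)$ and $\nabla^2v$ is continuous, which justifies the computations.

**Nonlinear terms.** First, $\|\rho z\|_{r-1}^2\le C\delta K$. In case (i) this follows from (4). In case (ii) it follows from $\|\rho z\|_0^2\le\|\rho\|_{L^\infty}K$.

Now substitute $u-v=z-w$ in $g$. Apart from $q^{-1}\rho z$, each term is one of $\nabla w$, $Lw$, $\nabla n$, $w$, multiplied by a coefficient of size $O(\delta)$ in $H^s$. Also $\|h\|_{r-1}\le\|nv\|_r\le C\delta\|n\|_r$. Therefore (4) gives

$$
\|g\|_{r-1}^2+\|h\|_{r-1}^2\le C\delta(D+K).\tag{7}
$$

Moreover,

$$
|(h,n)_r|\le C\delta D.\tag{8}
$$

In case (ii), this holds because $(h,n)_0=-\frac12\int n^2\operatorname{div}v$. In case (i), write $h=-v\cdot\nabla n-n\operatorname{div}w$. Lemma 1 and the algebra property then give $|(h,n)_r|\le C\|w\|_{r+1}\|n\|_r^2\le C\delta D$.

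**The fluid.** For $0<\eta\le1$ define
$$
E=\gamma\|n\|_r^2+\|w\|_r^2+2\eta(w,\nabla n)_{r-1}.
$$
Differentiate $E$ using
$$n_t+\operatorname{div}w=Ph,\qquad w_t+Lw+\gamma\nabla n=Pg-\bar g.$$
The projection drops out because it is self-adjoint and fixes $n$, $w$ and their derivatives. The constant $\bar g$ drops out because $w$ and $\nabla n$ have mean zero. The terms $\gamma(\operatorname{div}w,n)_r$ and $\gamma(\nabla n,w)_r$ cancel. We obtain

$$
\tfrac12E'+Q=\gamma(h,n)_r+(g,w)_r+\eta(g,\nabla n)_{r-1}-\eta(h,\operatorname{div}w)_{r-1},\tag{9}
$$

where
$$
Q=(Lw,w)_r+\eta\Big(\gamma\|n\|_r^2+(Lw,\nabla n)_{r-1}-\|\operatorname{div}w\|_{r-1}^2\Big).
$$
By Young's inequality,
$$
Q\ge(\nu-C\eta)\|w\|_{r+1}^2+\tfrac12\eta\gamma\|n\|_r^2 .
$$
Fix $\eta$ so small that $E$ is comparable to $\|n\|_r^2+\|w\|_r^2$ and $Q\ge cD$ for some $c>0$. Inserting (7) and (8) in (9) gives

$$
E'+2cD\le C\sqrt\delta\,(D+K).\tag{10}
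$$

**The particles.** The function $z$ satisfies
$$z_t+P(u\cdot\nabla z)+z=w-\bar g .$$
In case (i), pair this with $z$ in $H^{s+2}$ and apply Lemma 1. In case (ii), pair it with $\rho z$ in $L^2$ and use the continuity equation, which gives
$$\tfrac12K'+K=\int\rho z\cdot(w-\bar g).$$
In either case,
$$
\tfrac12K'+K\le C\delta K+\sqrt K\,\|w-\bar g\|_{r+1}.
$$
We have $\|w-\bar g\|_{r+1}^2=\|w\|_{r+1}^2+|\bar g|^2$ and $|\bar g|\le\|g\|_{r-1}$. Young's inequality and (7) therefore yield

$$
K'+K\le D+C\delta(D+K).\tag{11}
$$

**The sum.** Let $F=E+cK$. Adding $c$ times (11) to (10) gives
$$
F'+c(D+K)\le C\sqrt\delta\,(D+K).
$$
Fix $\delta$ so small that $F'+\frac c2(D+K)\le0$. Since $F$ is comparable to $G$, and $G\le D+K$, both assertions follow. ∎

## 4. Proof of the theorem

### Step 1. Global approximate solutions

Take $P=P_N$ and the datum $P_NU_0$. On the open subset $\{\min q>0\}$ of the range of $P_N$, system (6) is a smooth finite-dimensional ODE. Let $\varepsilon<\delta$, and consider an interval $[0,T]$ on which its solution satisfies $\|U\|_{X^s}\le\delta$. Case (i) of Proposition 2 gives

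$$
\|n\|_{s+1}+\|w\|_{s+1}+\|z\|_{s+2}\le C\varepsilon e^{-\kappa t},\qquad\int_0^T\|w\|_{s+2}^2\,dt\le C\varepsilon^2.\tag{12}
$$

It remains to bound $\rho$ and $\bar v=\bar u-\bar z$. Since $\nabla u=\nabla z$, the first two equations of (6), Lemma 1 and (4) give
$$
\frac d{dt}\|\rho\|_s^2\le C\|z\|_{s+1}\|\rho\|_s^2,\qquad
|\bar u'|=\Big|\int(z+u\cdot\nabla z)\Big|\le C\|z\|_1 .
$$
By (12), $\int_0^T\|z\|_{s+1}\,dt\le C\varepsilon$. Hence

$$
\|U(t)\|_{X^s}\le C_*\varepsilon\qquad(0\le t\le T),\tag{13}
$$

with $C_*\ge1$ independent of $N$ and $T$.

Choose $\varepsilon_1<\delta/C_*$. Then the norm can never reach $\delta$. So the ODE solution $U^N$ is global, and it satisfies (12) and (13) for all time.

### Step 2. Passage to the limit

By (13) and (6), $\partial_tU^N$ is bounded in $L^\infty(0,\infty;L^2)$. Fix $\sigma\in(5/2,s)$. By Rellich's theorem, interpolation and Arzelà–Ascoli, a subsequence converges to some $U$ in $C([0,T];X^\sigma)$ for every $T$.

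Since $X^\sigma\subset C^1\times C^2\times C^2\times C^2$, the nonlinear terms in (6), before projection, converge uniformly on $[0,T]\times\mathbb T^3$. The projections $P_N$ are contractions on $L^2$ and tend strongly to $I$. We may therefore pass to the limit in the time-integrated equations. The limiting integrands are continuous, so $U$ is a classical solution of (6) with $P=I$ and $U(0)=U_0$.

Fatou's lemma, applied to the Fourier series, preserves (12) and (13). This proves (2). We also retain $\frac12\le q\le\frac32$ and $|\rho|\le1$. Along the flow $\Phi_t$ of $u$,

$$
\rho(t,\Phi_t(x))=\rho_0(x)\exp\Big(-\int_0^t(\operatorname{div}u)(\tau,\Phi_\tau(x))\,d\tau\Big)>0 .\tag{14}
$$

Thus $U$ solves (1) with positive densities.

### Step 3. Continuity in the top norms

Each of $\rho,u,n$ satisfies an equation $f_t+b\cdot\nabla f=\phi$ with $f$ and $b$ bounded in $H^r$, as follows.

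| $f$ | $b$ | $\phi$ | $r$ |
|---|---|---|---|
| $\rho$ | $u$ | $-\rho\operatorname{div}u$ | $s$ |
| $u$ | $u$ | $v-u$ | $s+2$ |
| $n$ | $v$ | $-q\operatorname{div}v$ | $s+1$ |

In each row $\|\phi\|_r\le C(1+\|w\|_{s+2})$. Lemma 1 gives, uniformly in $R$,
$$
\Big|\frac d{dt}\|A_Rf\|_0^2\Big|\le C\big(1+\|w\|_{s+2}^2\big).
$$
The same bound holds for $f=v$ and $r=s+1$. Indeed, the left side is then at most $2\|v_t\|_s\|v\|_{s+2}$, and $\|v_t\|_s\le C(1+\|w\|_{s+2})$ by (4)–(6).

The right side is locally integrable by (12). Integrating between two times and letting $R\to\infty$ shows that $t\mapsto\|f(t)\|_r$ is continuous. Also, $f$ is weakly continuous in $H^r$, being bounded there and continuous in $L^2$. Hence $f$ is strongly continuous in $H^r$.

The equations now give $(\rho_t,u_t,n_t)\in C([0,\infty);H^{s-1}\times H^{s+1}\times H^s)$. Together with (12) and (13), this proves $U\in\mathcal I_s(\infty)$.

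### Step 4. Decay of $\mathcal L$

Case (ii) of Proposition 2 now applies to $U$. In that case $G$ is comparable to
$$
W=\int\big(n^2+q|w|^2+\rho|z|^2\big),
$$
so $W(t)\le CW(0)e^{-2\kappa t}$. To compare $W$ with $\mathcal L$, put
$$
\alpha=m_c-\bar v,\qquad\beta=j_c-\bar v,\qquad V=\int\big(n^2+q|v-j_c|^2+\rho|u-m_c|^2\big).
$$
Expanding the squares and using $\int q=1$ gives
$$
W=V+M|\alpha|^2+|\beta|^2,\qquad\mathcal L=V+|\alpha-\beta|^2 .
$$
We have $M\le1$ and $|\beta|^2=|\int(v-j_c)|^2\le2V$. It follows that
$$
\tfrac M2\,\mathcal L\le W\le V+2|\alpha-\beta|^2+3|\beta|^2\le7\mathcal L .
$$
This proves (3).

### Step 5. Uniqueness

Let $\tilde U\in\mathcal I_s(T)$ be any solution of (1) with the same datum. We do not assume that it is small. Formula (14) and its analogue for $\tilde q$ show that its densities have positive lower bounds on $[0,T]\times\mathbb T^3$. So $\tilde U$ solves (6) with $P=I$.

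Write $[f]$ for the value of an expression $f$ at $U$ minus its value at $\tilde U$. Then
$$
\begin{aligned}
{}[\rho]_t+u\cdot\nabla[\rho]&=-[\rho]\operatorname{div}u-\operatorname{div}(\tilde\rho[u]),\\
[u]_t+u\cdot\nabla[u]&=-[u]\cdot\nabla\tilde u+[v]-[u],\\
[n]_t+v\cdot\nabla[n]&=-[n]\operatorname{div}v-\operatorname{div}(\tilde q[v]),\\
[v]_t+L[v]&=(1-q^{-1})L[v]+\psi,
\end{aligned}
$$
where
$$
\psi=-[q^{-1}]L\tilde v-v\cdot\nabla[v]-[v]\cdot\nabla\tilde v-\tfrac\gamma{\gamma-1}\nabla[q^{\gamma-1}]+[q^{-1}\rho(u-v)] .
$$
Set
$$Y=\|[\rho]\|_0^2+\|[u]\|_1^2+\|[n]\|_0^2+\|[v]\|_0^2,\qquad Z=\|\nabla[v]\|_0 .$$
Let $B$ denote constants that may depend on $\tilde U$ and $T$.

Both solutions are bounded in $C^1\times C^2\times C^2\times C^2$. So the first three right sides are bounded by $B(\sqrt Y+Z)$ in $L^2$, $H^1$ and $L^2$ respectively. The mean value theorem and (4) give $\|\psi\|_{-1}\le B\sqrt Y$. Finally, (4), (5) and (13) give
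$$\|(1-q^{-1})L[v]\|_{-1}\le C\varepsilon Z,$$
where $C$ does not depend on $\tilde U$.

Pair the four equations with $[\rho],[u],[n],[v]$ in $L^2,H^1,L^2,L^2$ respectively. After integration by parts, the transport terms on the left contribute at most $BY$. Thus
$$
\tfrac12Y'+\nu Z^2\le C\varepsilon Z^2+B\sqrt Y\,(\sqrt Y+Z).
$$
Decrease $\varepsilon_1$ so that $C\varepsilon_1\le\nu/2$. Young's inequality then gives $Y'\le BY$. Since $Y(0)=0$, we conclude that $\tilde U=U$. ∎
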